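\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title[Theta function for $12$ points]{The $E_8$ theta function associated to coverings of $\mathbf P^1$ branching at $12$ points}
\author{Claude}
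\date{Autonomous unpublished manuscript}
\subjclass{Primary 14J15; Secondary 14H42, 32N15, 11F55}
\keywords{period map, theta function, Prym variety, Borcherds product}

\begin{abstract}
We invert the period map for twelve points on the projective line, the largest case in the list of Deligne and Mostow. The binary form of degree $12$ is recovered as the quotient of two derivatives of one Riemann theta function. This function belongs to the tensor product of the Prym variety of the sextic covering with the $E_8$ lattice. In dimension $13$, the same construction shows that Borcherds' form of weight $12$, restricted to Allcock's complex ball, is the cube of a single theta constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_1,\dots,\mu_n$ be rational numbers in $(0,1)$ with sum $2$. The periods of $\prod_j(x-x_j)^{-\mu_j}dx$ define a multivalued map from the moduli space of $n$ points on $\PP^1$ to a complex ball. For $n\ge5$, Deligne and Mostow \cite{DM}, \cite{Mo} found finitely many $\mu$ for which this map identifies the moduli space, modulo permutations of points of equal weight, with an open set of a ball quotient. Since Picard, one has asked for the inverse map in terms of theta functions. Several cases with $n=5,6$ are treated in \cite{S}, \cite{Ma} and \cite{Koi}.

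All the non-compact arithmetic quotients in this list arise by confluence from two cases, $\mu=(1/4)^8$ and $\mu=(1/6)^{12}$; see \cite{Dor}, \cite{HKM}. Matsumoto and Terasoma \cite{MT} inverted the first by theta constants of a Prym variety; see also \cite{Kon}, \cite{Na}. In the second case the discriminant is known to be a Borcherds product \cite{Al}, but to our knowledge no inversion by theta functions has been given (cf.\ \cite[\S2]{He}).

The method of \cite{MT} evaluates theta functions at the images of the ramification points, which are fixed by the covering transformation $\rho$. For a covering of degree $6$, the endomorphism $1-\rho$ of the Prym variety is invertible, so all twelve images coincide. The Thomae formulas of \cite{Nk}, \cite{KZ} do not give the inverse either. They use the whole Jacobian, whose period matrix is not a function on the ball.

We solve the second case by a different method. Let $f$ be a binary form of degree $12$ without multiple roots, and let $C$ be the curve $y^6=f(x)$. After a marking is chosen, the class of $dx/y$ is a vector $w$ of negative norm in a fixed hermitian space $V=L\otimes\C$ of signature $(9,1)$, where $L$ is a lattice over the Eisenstein integers. We call $w$ the period of $f$. The tensor product of $L$ with the Eisenstein $E_8$ lattice defines a principally polarized abelian variety of dimension $40$, isogenous to the fourth power of the Prym variety. Its periods are affine linear in the coordinates of the ball, and it has a distinguished theta characteristic. We write the corresponding Riemann theta function as
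$$
\Theta(w;\mathbf v,t),\qquad \mathbf v\in(V/\C w)^4,\quad t\in\C^4
$$
(Definition \ref{def theta}). Let $P(w;\mathbf v)$ be the term of degree $8$ in the Taylor expansion of $\Theta(w;\mathbf v,0)$ in $\mathbf v$.

\begin{theorem}[Main Theorem]\label{main}
There is a constant $\kappa\ne0$ such that the following holds for every $f$ and its period $w$.
\begin{enumerate}
\item The quadrics $P(w;v,\mathbf a)=0$ in the variable $v$, for $\mathbf a\in V^3$, cut out a rational normal curve in $\PP(V/\C w)=\PP^8$.
\item Let $v(s)=\sum_{j=0}^8v_js^j$, $v_j\in V$, be a parametrization of this curve, scaled so that $\det(w,v_0,\dots,v_8)=P(w;v_1,v_3,v_5,v_7)$. Then
\begin{equation}\label{inverse}
f_w(s)=\frac{\dfrac{d}{d\epsilon}P\bigl(w+\epsilon v(s);v(s),\mathbf a\bigr)\Big|_{\epsilon=0}}{P\bigl(w;v'(s),\mathbf a\bigr)}
\end{equation}
is independent of the general element $\mathbf a\in V^3$ and is a polynomial of degree at most $12$. As a binary form of degree $12$, it is $SL(2,\C)$-equivalent to $\kappa f$.
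\end{enumerate}
\end{theorem}

Thus every invariant of $f$ is expressed through $\Theta$. The period map extends to stable forms, so by continuity these expressions also determine the inverse on the sub-ball quotients given by confluence. For the discriminant there is a simpler expression, analogous to Jacobi's derivative formula.

\begin{theorem}\label{disc}
We have $\Theta(w;0,t)=\Psi(w)J(t)+O(|t|^{41})$, where $J$ is the product of the $40$ linear forms given by the roots of $E_8$ modulo Eisenstein units. There is a constant $\kappa'\neq0$ such that $\Psi(w)^3=\kappa'\Disc(f)$.
\end{theorem}

The function $\Theta$ is defined for similar lattices in other dimensions. One of them is Allcock's lattice of signature $(13,1)$, whose underlying $\Z$-lattice is $II_{26,2}$.

\begin{theorem}\label{borcherds}
The restriction of Borcherds' automorphic form $\Phi_{12}$ to the ball of Allcock's lattice is a non-zero constant multiple of $\Theta(w;0,0)^3$, the cube of a theta constant of genus $56$.
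\end{theorem}

We do not evaluate the three constants, and we do not treat the cocompact or non-arithmetic cases of \cite{DM}.

The proof of the Main Theorem runs as follows. The automorphism of order $6$ of the $E_8$ lattice belongs to the Weyl group. Its lift to the Lie group $E_8$ lies in a second maximal torus. Passing between the two tori, we attach an $E_8$-bundle on $\PP^1$ to each point of the abelian variety, and we show that the theta divisor is the locus of non-trivial bundles. The bundle at the origin comes from a subgroup $SL_5$, and this identifies $P$ with a Hankel determinant. The determinant knows the line $\PP^1$ but not the twelve points. We find these by differentiating along the ball.

The relation between Prym varieties and principal bundles is that of the theory of spectral covers \cite{Don}. The use of two tori is modelled on \cite{KP}, and the computation of the leading term is in the spirit of Kempf's theorem \cite{Ke}. Distinguished theta divisors for definite Gaussian lattices are studied in \cite{Be}.

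\begin{notation}
We put $\zeta=\exp(\pi i/3)$ and $\E=\Z[\zeta]$. Note that $1-\zeta$ is a unit. Hermitian forms are linear in the first variable. A hermitian $\E$-lattice $L$ is called modular if its dual is $L/\sqrt{-3}$. Equivalently, $(x,y)=\frac23\operatorname{Re}\la x,y\ra$ makes $L$ an even unimodular $\Z$-lattice. A root is a vector $r$ with $\la r,r\ra=3$, and $r^\perp$ is its mirror. We denote by $\Lambda$ the $E_8$ lattice on which $\zeta$ acts as an isometry with characteristic polynomial $(X^2-X+1)^4$. It is modular of rank $4$. We fix an orthonormal basis $\lambda_1,\dots,\lambda_4$ of $\Lambda_\C=\Lambda\otimes_\E\C$.
\end{notation}

\section{The abelian variety of a modular lattice}

\subsection{Polarization and theta function}

Let $L$ be a modular lattice of signature $(n,1)$ and $V=L\otimes_\E\C$. Put
$$
\mathcal C=\{w\in V\mid\la w,w\ra<0\},\qquad B=\mathcal C/\C^\times,
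$$
and let $\mathcal C^\circ$ be the complement of the mirrors in $\mathcal C$. It is connected.

On $M=\Lambda\otimes_\E L$ the hermitian form $h=\frac13\la\,,\ra\otimes\la\,,\ra$ is unimodular. Hence $E=\frac2{\sqrt3}\operatorname{Im}h$ is a unimodular alternating form. The function $\chi(x)=(-1)^{h(x,x)}$ satisfies $\chi(x+y)=\chi(x)\chi(y)(-1)^{E(x,y)}$. For $z\in B$, we give
$$
M\otimes_\Z\R=(\Lambda_\C\otimes z^\perp)\oplus(\Lambda_\C\otimes z)
$$
the complex structure which is $i$ on the first summand and $-i$ on the second. Then $E$ is the imaginary part of a positive definite hermitian form $H_z$. So $A_z=(M\otimes_\Z\R)/M$ is a principally polarized abelian variety of dimension $4n+4$. Let $D_z$ be the unique effective divisor of the line bundle with Appell--Humbert data $(H_z,\chi)$; see \cite{BL}.

\begin{lemma}\label{unique}
$D_z$ is the only $\zeta$-invariant effective divisor of class $E$.
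\end{lemma}
\begin{proof}
It is invariant because $H_z$ and $\chi$ are. Any effective divisor of this class is $D_z+a$ for a unique $a\in A_z$. If it is invariant, then $(1-\zeta)a=0$, so $a=0$.
\end{proof}

Choose coordinates on $V$ with $\la w,w\ra=-|w_0|^2+\sum_{j\ge1}|w_j|^2$, and represent $z$ by $w/w_0=(1,z_1,\dots,z_n)$. Complex linear coordinates on the universal covering of $A_z$ are given by
\begin{equation}\label{coord}
\sum_a\lambda_a\otimes x^a\longmapsto\Bigl((x^a_j-z_jx^a_0)_{a,j},\ (\la z,x^a\ra)_a\Bigr)\in\C^{4n}\oplus\C^4 .
\end{equation}
A symplectic basis of $M$ gives a period matrix $(\Omega_1,\Omega_2)$ whose entries are affine linear in $z$. Put $\tau=\Omega_2^{-1}\Omega_1$. Let $m$ be the half-integral characteristic defined by $\chi$, so that $D_z$ is the divisor of the Riemann theta function $\vartheta_m(\tau,\cdot)$. We fix a branch of $(\det\Omega_2)^{1/2}$ on $B$.

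\begin{definition}\label{def theta}
For $w\in\mathcal C$, $\mathbf v=(v^1,\dots,v^4)\in V^4$ and $t\in\C^4$, we put
$$
\Theta(w;\mathbf v,t)=w_0^{-4}(\det\Omega_2)^{-1/2}\,
\vartheta_m\Bigl(\tau,\ \Omega_2^{-1}\bigl((v^a_j-z_jv^a_0)_{a,j},\ t/w_0\bigr)\Bigr).
$$
\end{definition}

This function is holomorphic and depends on each $v^a$ only modulo $\C w$.

\begin{proposition}\label{transf}
We have $\Theta(cw;\mathbf v,ct)=c^{-4}\Theta(w;\mathbf v,t)$ for $c\in\C^\times$. For $\gamma\in U(L)$, we have
$$
\Theta(\gamma w;\gamma\mathbf v,t)=\varepsilon(\gamma)e^{Q}\,\Theta(w;\mathbf v,t),
$$
where $\varepsilon(\gamma)^{24}=1$ and $Q$ is a quadratic form in $(\mathbf v,t)$ depending on $\gamma$ and $w$.
\end{proposition}
\begin{proof}
The first statement is clear. By the transformation formula \cite{I}, a change of the symplectic basis multiplies $\Theta$ by an eighth root of unity and the exponential of a quadratic form. The element $\gamma$ induces an isomorphism $A_z\to A_{\gamma z}$ preserving $E$ and $\chi$. In the coordinates (\ref{coord}) its determinant is $(\det\gamma)^4(w_0/(\gamma w)_0)^8$. Since $(\det\gamma)^6=1$, the formula follows.
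\end{proof}

\subsection{$6$-ple covering of $\PP^1$ branching at $12$ points}

Let $f$ be a binary form of degree $12$ without multiple roots. Let $\pi:C\to\PP^1$ be the covering $y^6=f(x)$, and put $\rho(x,y)=(x,\zeta^{-1}y)$. Let $j:\mathcal U\to\PP^1$ be the complement of the roots. For an $\E$-module $N$, let $N_f$ be the local system on $\mathcal U$ whose sections are the locally constant $N$-valued functions $\phi$ on the covering with $\phi\circ\rho=\zeta\phi$. Since $1-\zeta$ is a unit, $H^1_c(\mathcal U,N_f)=H^1(\mathcal U,N_f)$.

The space $H^1(\mathcal U,\C_f)$ is the $\zeta$-eigenspace of $\rho^*$ in $H^1(C,\C)$. Its holomorphic part is spanned by $\omega=dx/y$. The holomorphic part of the conjugate eigenspace has the basis $\psi_k=x^kdx/y^5$, $0\le k\le8$. We use the following known result; see \cite{DM}, \cite{Mo}, \cite{Th}, \cite{Al}, and \cite[\S2]{He} for a summary.

\begin{theorem}[Deligne--Mostow, Thurston]\label{DMT}
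With a suitable positive multiple of the form $-i\int_C\alpha\wedge\bar\beta$, the module $H^1(\mathcal U,\E_f)$ is isometric to a fixed modular lattice $L$ of signature $(9,1)$. Call such an isometry a marking. The class of $\omega$ defines an isomorphism from the space of marked forms modulo $SL(2,\C)$ onto $\mathcal C^\circ$. Near a form whose only multiple root is a double root $x_1=x_2$, we have
\begin{equation}\label{local}
\omega=\omega_1+(x_1-x_2)^{2/3}\omega_2,
\end{equation}
where $\omega_1\in\mathcal C$ and $\omega_2\in V$ are holomorphic in the roots and the leading coefficient.
\end{theorem}

From now on until \S\ref{13ball}, $L$ is this lattice, $w$ is the class of $\omega$, and $z=\C w$. We have $M=H^1(\mathcal U,\Lambda_f)$. The cup product on $\mathcal U$ and the form $(\,,)$ on $\Lambda$ give an alternating form on $M$, which is a real multiple of $E$. It is unimodular by Poincar\'e duality, so it equals $\pm E$. Hence
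\begin{equation}\label{cup}
\int_C(\pi^*a,\pi^*b)=\pm6E(a,b)\qquad(a,b\in M).
\end{equation}

For $\alpha\in V$ represented by a differential of the second kind in the $\zeta$-eigenspace, and for $\psi$ in the span of the $\psi_k$, we put
$$
[\alpha,\psi]=\frac16\sum_{p\in C}\operatorname{Res}_p\Bigl(\bigl({\textstyle\int}\alpha\bigr)\psi\Bigr).
$$
This is a fixed non-zero multiple of $\int_C\alpha\wedge\psi$. We identify $V/\C w$ with $\C^9$ by the coordinates $[\alpha,\psi_k]$.

\section{$E_8$-bundles on $\PP^1$}

\subsection{A grading of $E_8$}

Let $G$ be the complex simple group of type $E_8$, with Lie algebra $\g$. Let $T$ be a maximal torus with Lie algebra $\ft$. We identify $\Lambda$ with the kernel of $\exp:\ft\to T$. Then $\zeta$ is an element of the Weyl group, and $T^\zeta=1$. Let $\sigma\in G$ be a lift of $\zeta$. We write $\ft=\ft_1\oplus\ft_5$, where $\sigma$ acts on $\ft_k$ by $\zeta^{-k}$. The projection identifies $\Lambda_\C$ with $\ft_5$, and $\ft_1$ is the complex conjugate of $\ft_5$.

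Roots and coroots are identified, so that $\sum_\alpha(\alpha,\nu)^2=60(\nu,\nu)$, where $\alpha$ runs over the $240$ roots.

\begin{lemma}\label{grading}
There is a cocharacter $\varpi:\C^\times\to G$ with $\sigma=\varpi(\zeta^{-1})$ whose weight decomposition $\g=\bigoplus_{k=-5}^5\g_k$ has the following properties.
\begin{enumerate}
\item $(\varpi,\varpi)=20$. The spaces $\g_{\pm5}$ generate a subalgebra $\mathfrak{sl}_5$, in which $\varpi=\operatorname{diag}(4,-1,-1,-1,-1)$ and $\g_5$ is the off-diagonal part of the first row.
\item $\ft_5\subset\g_5\oplus\g_{-1}$, and the projection $\ft_5\to\g_5$ is bijective.
\item $\ft_1\subset\g_1\oplus\g_{-5}$, and $G_0\cdot\ft_1$ is dense in this space, where $G_0$ is the centralizer of $\varpi$.
\item There is an $\mathfrak{sl}_2$-triple $(e,2\varpi,e')$ with $e\in\g_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sigma^6\in T^\zeta=1$. The element $\sigma$ has no fixed vector in $\ft$ and permutes the root spaces in $40$ orbits of length $6$. So its centralizer has dimension $40$. In Kac's classification \cite[\S8.6]{Ka}, only one class of elements of order $6$ has this property. It has labels $1$ at the nodes of marks $1$ and $5$; see also \cite{RLYG}. Thus we can take for $\varpi$ the fundamental coweight of the node of mark $5$, for a suitable second maximal torus. The dimensions of $\g_0,\dots,\g_5$ are $40,40,30,20,10,4$, and therefore $(\varpi,\varpi)=20$.

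In Bourbaki's numbering, the roots in $\g_5$ are the highest root $\beta_1$ and $\beta_2=\beta_1-\alpha_8$, $\beta_3=\beta_2-\alpha_7$, $\beta_4=\beta_3-\alpha_6$. Any two have inner product $1$, so they are the roots $e_0-e_a$ of a subsystem $A_4$. Their sum has norm $20$ and inner product $20$ with $\varpi$, so it equals $\varpi$. This proves (1).

The inclusions in (2) and (3) follow by comparing eigenvalues of $\sigma$. An element of $\ft_5\cap\g_{-1}$ is both semisimple and nilpotent, which proves (2). No root of $T$ vanishes on $\ft_1$, so $\ft_1$ contains a regular element $\xi$. The $\zeta^{-1}$-eigenspace of $\g=[\g,\xi]\oplus\ft$ gives $\g_1\oplus\g_{-5}=[\g_0,\xi]\oplus\ft_1$, which proves (3). Finally, $2\varpi$ is the weighted Dynkin diagram of the nilpotent orbit $E_8(a_7)$ \cite{CM}.
\end{proof}

\subsection{The equation of the non-trivial bundles}

Put $W_0=\{x\ne\infty\}$ and $W_\infty=\{x\ne0\}$. A holomorphic map $\gamma:\C^\times\to G$ defines a $G$-bundle on $\PP^1$ by the gluing $s_0=\gamma s_\infty$. By Grothendieck's theorem every $G$-bundle is given by $\gamma=\nu(x)^{-1}$ for a unique dominant cocharacter $\nu$, called its type.

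Let $\mathcal G$ be a holomorphic family of $G$-bundles over a complex manifold $S$. The bundles $\ad\mathcal G_s(-1)$ have Euler characteristic zero. Locally on $S$, their cohomology is therefore the kernel and cokernel of a square holomorphic matrix. Its determinant $\delta$ is well defined up to a unit and commutes with base change. It vanishes exactly where $\mathcal G_s$ is non-trivial.

\begin{lemma}\label{weight}
Let $\nu$ be a cocharacter, and let $S$ be a finite dimensional subspace of $\g[x,x^{-1}]$ stable under $\Ad\nu(\C^\times)$. For the family $\gamma=\exp(a)\nu(x)^{-1}$, $a\in S$, we can choose $\delta$ near $0$ so that
$$
\delta(\Ad\nu(c)a)=c^{60(\nu,\nu)}\delta(a)\qquad(|c|=1).
$$
\end{lemma}
\begin{proof}
The cohomology is computed by the Fredholm operator
$$
(s_0,s_\infty)\longmapsto s_0-x^{-1}\Ad(\gamma)s_\infty
$$
from the Hardy spaces of $|x|\le1$ and $|x|\ge1$ to $L^2(S^1,\g)$. Split off its kernel $H^0$ and cokernel $H^1$ at $a=0$ by invariant complements, and eliminate the invertible block. We obtain a holomorphic family of maps $H^0\to H^1$, equivariant under $\nu(S^1)$. A root with $(\alpha,\nu)=k>0$ contributes $k$ vectors of weight $k$ to $H^1$, and its negative contributes $k$ vectors of weight $-k$ to $H^0$. So the determinant has weight $\sum_\alpha(\alpha,\nu)^2$.
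\end{proof}

The next lemma expresses the fact that the adjoint representation has Dynkin index $60$; cf.\ \cite{KNR}.

\begin{lemma}\label{root}
For any family, locally $\delta=F^{60}$ with $F$ holomorphic.
\end{lemma}
\begin{proof}
It suffices to treat a semiuniversal family. Its base is smooth, and the bundles of type $\nu$ form a locally closed submanifold of codimension
$$
h^1(\ad)=\sum_{(\alpha,\nu)>0}\bigl((\alpha,\nu)-1\bigr);
$$
see \cite{Ra}. For dominant $\nu\ne0$ we have $(\beta_1,\nu)\ge2$. Equality holds only for $\nu=\beta_1$ and for one $\nu$ of norm $4$, and the codimensions are $1$ and $14$ respectively. So the general point of each component of $\{\delta=0\}$ has type $\beta_1$. Near such a point, the family is the pull back by a submersion of the semiuniversal family $\exp(\epsilon x^{-1}e_{\beta_1})\beta_1(x)^{-1}$, where $e_{\beta_1}$ is a root vector. By Lemma \ref{weight}, the function $\delta$ of this family is a non-zero multiple of $\epsilon^{60}$. Hence the divisor of $\delta$ is $60$ times an effective divisor.
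\end{proof}

\subsection{A family of bundles over $A_z$}

Let $\mathcal T$ (resp.\ $\ft_f$) be the sheaf on $\PP^1$ of holomorphic maps $\phi$ from the covering to $T$ (resp.\ $\ft$) with $\phi\circ\rho=\zeta\phi$. Then
$$
\ft_f=\ft_1\otimes y\,\OO(-2)\ \oplus\ \ft_5\otimes y^5\OO(-10).
$$
A section of $\mathcal T$ has the value $1$ at each ramification point, because $T^\zeta=1$. Hence the exponential sequence $0\to j_!\Lambda_f\to\ft_f\to\mathcal T\to1$ is exact, and $H^0(\PP^1,\mathcal T)=1$.

The map $M\otimes\R\to H^1(\PP^1,\ft_f)$ takes a real class on $C$ to its $(0,1)$-part. If the class is $a+\bar a$, with $a=a_++a_-\in(\Lambda_\C\otimes z^\perp)\oplus(\Lambda_\C\otimes z)$, this part is $a_++\bar a_-$. Therefore
$$
A_z=H^1(\PP^1,\ft_f)/M .
$$
Each element of $H^1(\PP^1,\ft_f)$ has a unique \v Cech representative
$$
u=u_1y+u_5y^5,\qquad u_1\in\ft_1x^{-1},\quad u_5\in\bigoplus_{k=0}^8\ft_5x^{-k-1}.
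$$
Up to non-zero scalars, $u_1$ corresponds to the variable $t$ of $\Theta$, and $u_5$ corresponds to $\mathbf v$. By Serre duality the latter correspondence is $u_5=\sum_{a,k}[v^a,\psi_k]\lambda_ax^{-k-1}$.

For a section $\phi$ of $\mathcal T$ on an open set of $W_0$, the map $\varpi(y)^{-1}\phi\,\varpi(y)$ is $\rho$-invariant, since $\sigma=\varpi(\zeta^{-1})$. It is holomorphic also at the branch points. Indeed, locally $\phi=\exp(u)$ with $u=u_1y+u_5y^5$ a section of $\ft_f$, and
\begin{equation}\label{tilde}
\tilde u:=\Ad\varpi(y)^{-1}u=u_1^{(1)}+fu_1^{(-5)}+u_5^{(5)}+fu_5^{(-1)},
\end{equation}
where the superscript $(k)$ denotes the component in $\g_k$. On $W_\infty$ we use $y/x^2$ in place of $y$. In this way the $\mathcal T$-torsor with cocycle $\exp(u)$ induces the $G$-bundle with gluing function
\begin{equation}\label{gluing}
\varpi(y)^{-1}\exp(u)\,\varpi(y/x^2)=\exp(\tilde u)\,\varpi(x)^{-2}.
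\end{equation}
For $u\in M$, the cocycle $\exp(u)$ is a coboundary of $\mathcal T$ in a unique way. So the family of torsors descends from $H^1(\PP^1,\ft_f)$ to $A_z$. We obtain a $T$-bundle $\mathcal P$ on $C\times A_z$ and a $G$-bundle $\mathcal G$ on $\PP^1\times A_z$.

\section{The theta divisor at the origin}

\subsection{A Hankel determinant}

For $a=(a_0,\dots,a_8)\in\C^9$, put
$$
\eta(a)=(a_0,\dots,a_7)\wedge(a_1,\dots,a_8)\in\textstyle\bigwedge^2\C^8 .
$$
We define a polynomial of degree $8$ on $(\C^9)^4$ by
$$
K(a^1,\dots,a^4)=\eta(a^1)\wedge\dots\wedge\eta(a^4)\in\textstyle\bigwedge^8\C^8=\C .
$$
Let $S_d$ be the space of binary forms of degree $d$, and identify $\C^9$ with $S_8^*$. Then $K$ is the determinant of the natural map $\C^4\otimes S_1\to S_7^*$. So $K$ is invariant under $SL(2,\C)$, and $g\in GL(4,\C)$ multiplies it by $(\det g)^2$. Its value at the unit vectors with indices $1,3,5,7$ is $\pm1$.

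\begin{lemma}\label{quadrics}
The quadrics $K(\,\cdot\,,a^2,a^3,a^4)$ cut out the rational normal curve $(1:s:\dots:s^8)$, $s\in\PP^1$.
\end{lemma}
\begin{proof}
The $28$ components $a_ia_{k+1}-a_{i+1}a_k$ $(i<k)$ of $\eta(a)$ cut out this curve. They are linearly independent, so the vectors $\eta(a)$ span $\bigwedge^2\C^8$. Hence the vectors $\eta(a^2)\wedge\eta(a^3)\wedge\eta(a^4)$ span $\bigwedge^6\C^8$, and our quadrics have the same span as the components of $\eta$.
\end{proof}

\begin{proposition}\label{leading}
Let $F(u)$ be the function of Lemma \ref{root} for the family (\ref{gluing}), near $u=0$. Its restriction to $u_1=0$ has leading term $cK$ with $c\ne0$. Its restriction to $u_5=0$ vanishes to order exactly $40$.
\end{proposition}
\begin{proof}
Consider the larger family $\exp(a)\varpi(x)^{-2}$, where $a$ runs over $\bigoplus_{k=-9}^{11}\g x^k$. By Lemmas \ref{weight} and \ref{root} with $\nu=2\varpi$, its function $F(a)$ can be taken of weight $40$ under $\Ad\varpi$. We substitute (\ref{tilde}).

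Let $u_1=0$. A monomial of degree $p$ in $a^{(5)}$ and degree $q$ in $a^{(-1)}$ can occur in $F$ only if $5p-q=40$. So $F(\tilde u)=F_5(u_5^{(5)})+O(|u|^{14})$, where $F_5$, the restriction of $F$ to $\bigoplus_{k=0}^8\g_5x^{-k-1}$, is homogeneous of degree $8$. By Lemma \ref{grading} (1), the bundle of an element $a=(a^1,\dots,a^4)$ of this space is induced from the $SL_5$-bundle
$$
0\to\OO(-8)\to\mathcal W\to\OO(2)^4\to0
$$
with extension class $a$. It is trivial if and only if $\mathcal W$ is, that is, if and only if the connecting map
$$
H^0(\OO(1))^4\longrightarrow H^1(\OO(-9))
$$
is bijective. This map is multiplication by $a$, and its determinant is $\pm K(a)$. Thus $F_5$ and $K$ have the same zeros and the same degree $8$. The irreducible factors of $K$ are invariant under $SL(4,\C)$, so their degrees are multiples of $4$. This forces $F_5=cK$ with $c\neq0$. The first statement now follows from Lemma \ref{grading} (2).

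Let $u_5=0$. In the same way $F(\tilde u)=F_1(u_1^{(1)})+O(|u|^{46})$, where $F_1$ is the restriction of $F$ to $\g_1x^{-1}$ and is homogeneous of degree $40$. For $e$ as in Lemma \ref{grading} (4), the bundle of $ex^{-1}$ is induced from the non-split extension of $\OO(1)$ by $\OO(-1)$, which is trivial. So $F_1\ne0$. The zero set of $F_1$ is stable under $G_0$. By Lemma \ref{grading} (3) it does not contain the projection of $\ft_1x^{-1}$.
\end{proof}

\subsection{Determination of the divisor}

By Proposition \ref{leading}, the general bundle of the family $\mathcal G$ is trivial. By Lemma \ref{root}, the divisor of $\delta$ on $A_z$ is $60D$ for an effective divisor $D$.

\begin{proposition}\label{divisor}
$D=D_z$.
\end{proposition}
\begin{proof}
Conjugation of (\ref{gluing}) by $\sigma$ replaces $u$ by its image under $\zeta$. So $D$ is $\zeta$-invariant, and by Lemma \ref{unique} it remains to compute its class. Let $pr$ denote projections to $A_z$. By the Grothendieck--Riemann--Roch theorem,
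$$
60[D]=-pr_*\ch_2(\ad\mathcal G)=-\tfrac16\,pr_*\ch_2(\pi^*\ad\mathcal G).
$$

Put $\mathcal V=\mathcal P\times_T\g$. The bundles $\mathcal V$ and $\pi^*\ad\mathcal G$ agree outside the ramification points $p$. Near $p\times A_z$, in local trivializations of the $\mathcal T$-torsor, they are $\bigoplus\g_k\otimes\OO$ and $\bigoplus\g_k\otimes y^k\OO$, where $y$ is replaced by $y/x^2$ if $\pi(p)=\infty$. Both lie in $y^{-5}\mathcal V$. Filter the two quotients by powers of $y$. Since the changes of trivialization are $\equiv1$ modulo $y$, the graded pieces are trivial bundles on $p\times A_z$. These have no $\ch_2$ on $C\times A_z$. Therefore
$$
\ch_2(\pi^*\ad\mathcal G)=\ch_2(\mathcal V)=\tfrac12\sum_\alpha(\alpha,c_1)^2=30(c_1,c_1),
$$
where $c_1\in H^2(C\times A_z,\Lambda)$ is the Chern class of $\mathcal P$.

The K\"unneth component of $c_1$ in $H^2(A_z,\Lambda)$ vanishes, because $\mathcal P$ is trivial on $p\times A_z$. As for the Poincar\'e bundle, the mixed component is, up to sign, the map $\pi^*:M\to H^1(C,\Lambda)$. Hence $pr_*(c_1,c_1)$ is $\pm2$ times the form (\ref{cup}), that is, $\pm12E$. We get $[D]=\pm E$, and the sign is positive since $D$ is effective.
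\end{proof}

Put $J(t)=\prod_r(r_1t_1+\dots+r_4t_4)$, where $r=\sum r_a\lambda_a$ runs over the roots of $\Lambda$ modulo units.

\begin{corollary}\label{taylor}
On $\mathcal C$ we have
$$
\Theta(w;\mathbf v,0)=P(w;\mathbf v)+O(|\mathbf v|^9),\qquad
\Theta(w;0,t)=\Psi(w)J(t)+O(|t|^{41})
$$
with a holomorphic function $\Psi$. If $w\in\mathcal C^\circ$, then $P(w;\cdot)$ is a non-zero multiple of $K$, and $\Psi(w)\ne0$. The functions $P$ and $\Psi$ are homogeneous in $w$ of degrees $-4$ and $-44$, and their $24$th powers are invariant under $U(L)$.
\end{corollary}
\begin{proof}
Let $w\in\mathcal C^\circ$. By Proposition \ref{divisor}, $\Theta$ and $F$ differ by a unit near the origin. So Proposition \ref{leading} gives the statement for $P$, and the order $40$ in $t$.

For a root $r$ of $\Lambda$, the complex reflection $g$ of order $3$ along $r$ preserves $\Lambda$. It acts on $A_z$ and preserves $D_z$, so it multiplies $\Theta$ by a unit. From the leading term $K$ we see that the value of this unit at the origin is $(\det g)^2\ne1$. Hence the leading term in $t$ vanishes on the hyperplane $\sum r_at_a=0$ fixed by $g$. Being of degree $40$, it is a multiple of $J$.

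The expansions extend to $\mathcal C$ by continuity. The last sentence follows from Proposition \ref{transf}, since $e^Q$ does not affect these lowest terms.
\end{proof}

\section{Derivatives of the period}

In this section $f=\prod_{i=1}^{12}(x-x_i)$, and we regard $w$ as a local function of the $x_i$. For $s\in\C$, we consider the Schiffer variation
$$
X_s=\sum_i\frac{f(s)}{s-x_i}\frac{\partial}{\partial x_i},\qquad \xi(s)=X_sw\in V.
$$
Both are polynomial in $s$. Primes denote derivatives in $s$.

\begin{proposition}\label{GM}
\begin{enumerate}
\item $[\xi(s),\psi_k]=-s^k$ for $0\le k\le8$.
\item If $f(s)\ne0$, then $X_s\xi(s)\equiv\frac12f(s)\xi''(s)$ modulo $w$, $\xi(s)$ and $\xi'(s)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\psi=g(x)dx/y^5$ with $\deg g\le8$. If a rational function $R$ has a simple pole with residue $b$ at $x_i$, then $R\omega$ has a local primitive with leading term $-6b/y$. So $x_i$ contributes
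\begin{equation}\label{contribution}
-6b\,g(x_i)/f'(x_i)
\end{equation}
to $[R\omega,\psi]$. Put $Y=X_s/f(s)$ and $\ell=f'/f$. We have $Y\omega=\varphi\omega$, where
$$
\varphi=\frac16\sum_i\frac1{(s-x_i)(x-x_i)}=\frac{\ell(s)-\ell(x)}{6(x-s)} .
$$
By (\ref{contribution}) and Lagrange interpolation, $[Yw,\psi]=-g(s)/f(s)$. This proves (1).

Subtracting the differential of $1/((x-s)y)$ from $\varphi\omega$, we see that $Yw$ is also represented by $\beta\omega$, where
$$
\beta=\frac1{(x-s)^2}+\frac{\ell(s)}{6(x-s)} .
$$
Hence $Y^2w$ is represented by the differential of the second kind $(Y\beta+\beta\varphi)\omega$. Its pole at $x=s$ is at most double, and contributes a multiple of $g(s)$ to $[Y^2w,\psi]$. By (\ref{contribution}) and the residue theorem, the other poles contribute
$$
\sum_i\frac{\beta(x_i)g(x_i)}{(x_i-s)f'(x_i)}
=-\operatorname*{Res}_{x=s}\frac{\beta g\,dx}{(x-s)f}
=-\frac12\Bigl(\frac gf\Bigr)''(s)-\frac{\ell(s)}6\Bigl(\frac gf\Bigr)'(s).
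$$
Thus $[Y^2w,\psi]=-g''(s)/(2f(s))+b_1g'(s)+b_0g(s)$, with $b_0,b_1$ independent of $g$. By (1), $Y^2w\equiv\xi''(s)/(2f(s))$. Finally $X_s\xi(s)\equiv f(s)^2Y^2w$ modulo $\xi(s)$.
\end{proof}

\begin{proposition}\label{key}
Let $v(s)$ be a $V$-valued polynomial with $v(s)\equiv\xi(s)$ modulo $\C w$. For every $\mathbf a\in V^3$,
$$
\frac{d}{d\epsilon}P\bigl(w+\epsilon v(s);v(s),\mathbf a\bigr)\Big|_{\epsilon=0}=f(s)\,P\bigl(w;v'(s),\mathbf a\bigr).
$$
\end{proposition}
\begin{proof}
We may assume $f(s)\ne0$. Let $q=q_w$ be the symmetric bilinear form on $V$ with $q(v,v)=P(w;v,\mathbf a)$, and let $\partial_bq$ be its derivative with respect to $w$ in the direction $b\in V$. Write $\xi=\xi(s)$. By Lemma \ref{quadrics}, Corollary \ref{taylor} and Proposition \ref{GM} (1), we have $q(\xi,\xi)=0$ identically in $s$ and the $x_i$.

Differentiating in $s$, we get $q(\xi,\xi')=0$ and $q(\xi,\xi'')=-q(\xi',\xi')$. Moreover $q(w,\cdot)=0$. Applying $X_s$ and using Proposition \ref{GM} (2), we get
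$$
0=(\partial_\xi q)(\xi,\xi)+2q(\xi,X_s\xi)=(\partial_\xi q)(\xi,\xi)-f(s)q(\xi',\xi').
$$
This is the formula for $v=\xi$. We have $\partial_wq=-4q$, and differentiation of $q_w(w,\cdot)=0$ gives $(\partial_\xi q)(w,\cdot)=-q(\xi,\cdot)$. Since $q$ vanishes on the span of $w$ and $\xi$, neither side changes when a multiple of $w$ is added to $\xi$.
\end{proof}

\section{Main Theorem}

\subsection{Theta derivatives and the discriminant}

For any marked form $f$, define $\xi_0,\dots,\xi_8\in V/\C w$ by $[\xi_j,\psi_k]=-\delta_{jk}$.

\begin{proposition}\label{three}
The cube of each of the functions
$$
\det(w,\xi_0,\dots,\xi_8),\qquad P(w;\xi_1,\xi_3,\xi_5,\xi_7),\qquad\Psi(w)
$$
is a non-zero constant multiple of $\Disc(f)$. In particular the quotient $\kappa$ of the second by the first is a non-zero constant.
\end{proposition}
\begin{proof}
These functions are holomorphic on the space of marked forms and invariant under $SL(2,\C)$. By Corollary \ref{taylor} they vanish nowhere, and their $24$th powers do not depend on the marking. If $f$ is multiplied by $c^6$, then $w$ is multiplied by $c^{-1}$ and $\xi_j$ by $c^5$. So each function is multiplied by $c^{44}$, and its $24$th power is homogeneous of degree $176=8\cdot22$ in $f$.

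Consider a general point $x_1=x_2$ of the discriminant; by scaling we may take $f$ monic. The vector field $X_s$ is holomorphic and tangent to $\{x_1=x_2\}$. By (\ref{local}), $w$ tends to a point of $\mathcal C$ and $\xi(s)$ remains bounded. The coefficient of $s^j$ in $\xi(s)$ represents $\xi_j$, by Proposition \ref{GM} (1). Hence the three functions are bounded there.

By the extension theorems of Riemann and Hartogs, the $24$th powers are homogeneous polynomials in $f$. They have no zeros outside the irreducible hypersurface $\Disc=0$ of degree $22$, so they are multiples of $\Disc^8$. The space of marked forms modulo $SL(2,\C)$ is the connected space $\mathcal C^\circ$, so we can take roots.
\end{proof}

Corollary \ref{taylor} and Proposition \ref{three} prove Theorem \ref{disc}.

\subsection{The inverse of the period map}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) follows from Corollary \ref{taylor} and Lemma \ref{quadrics}. The point $v'(s)$ does not lie on the curve, so the denominator of (\ref{inverse}) is non-zero for general $\mathbf a$.

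Replacing $f$ by an $SL(2,\C)$-equivalent form, we may assume that it is monic of degree $12$ in $x$. Lift the $\xi_j$ to $V$ and put $v_*(s)=\sum\xi_js^j$. By Proposition \ref{key}, the quotient (\ref{inverse}) for $v_*$ equals $f(s)$, for any choice of the lifts. For a suitable choice of lifts, any parametrization of the curve has the form
$$
v(s)=k\,(cs+d)^8v_*(\gamma s),\qquad k\in\C^\times,\quad
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\C).
$$
Both the determinant and $K$ are $SL(2,\C)$-invariant, and they have degrees $9$ and $8$ in $k$. So the normalization in (2) says exactly that $k$ is the constant $\kappa$ of Proposition \ref{three}.

The numerator of (\ref{inverse}) is cubic in $v(s)$. The denominator is quadratic in $v'(s)$ and depends on it only modulo $v(s)$, and we have $v'(s)\equiv k(cs+d)^6v_*'(\gamma s)$ modulo $v(s)$. Therefore
$$
f_w(s)=\kappa\,(cs+d)^{12}f(\gamma s).\qedhere
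$$
\end{proof}

\subsection{The theta constant on the $13$-dimensional ball}\label{13ball}

Now let $L$ be any modular lattice of signature $(n,1)$. By Proposition \ref{transf}, $\vartheta_L(w)=\Theta(w;0,0)$ is an automorphic form of weight $4$ for $U(L)$, with a character of finite order. It vanishes at $w$ if and only if $0\in D_z$.

\begin{proposition}\label{mirror}
$\vartheta_L$ vanishes on every mirror.
\end{proposition}
\begin{proof}
Let $r$ be a root orthogonal to $z$. The map $\lambda\mapsto\lambda\otimes r$ induces a homomorphism $\Lambda_\C/\Lambda\to A_z$. The pull back of $\OO(D_z)$ has the data $H=\frac2{\sqrt3}\la\,,\ra$ and $\chi(\lambda)=(-1)^{\la\lambda,\lambda\ra}$. Its sections are the entire functions with
\begin{equation}\label{canonical}
\phi(u+\lambda)=\chi(\lambda)\exp\bigl(\pi H(u,\lambda)+\tfrac\pi2H(\lambda,\lambda)\bigr)\phi(u).
\end{equation}
The dual of $\Lambda$ for $\operatorname{Im}H$ is $\Lambda/\sqrt{-3}$, in which $\Lambda$ has index $81$. So these functions form a space of dimension $9$.

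We compute the trace of $\phi(u)\mapsto\phi(\zeta^2u)$ on this space by the holomorphic Lefschetz formula. The $81$ fixed points are represented by $u\in\Lambda/\sqrt{-3}$. For such $u$, put $k=\la u,u\ra\in\Z$ and $\lambda=(\zeta^2-1)u$. The factor in (\ref{canonical}) is $(-1)^{3k}e^{-\pi ik}=1$. Hence the trace is $81/(1-\zeta^2)^4=9\zeta^2$. So the operator is the scalar $\zeta^2$, and every $\phi$ vanishes at $0$.
\end{proof}

Let $N$ be the complex Leech lattice. It is positive definite and modular of rank $12$, with automorphism group $6.\mathrm{Suz}$ \cite{CS}. Let $L_0=\E e\oplus\E e'$, where $e,e'$ are isotropic and $\la e,e'\ra=\sqrt{-3}$. Allcock's lattice is $N\oplus L_0$ \cite{Al}.

\begin{proposition}\label{nonzero}
For $L=N\oplus L_0$, the form $\vartheta_L$ is not identically zero.
\end{proposition}
\begin{proof}
Take $w=e'+\tau e$ with $\operatorname{Im}\tau>0$. Then $(A_z,H_z,\chi)$ is the product of the data attached to $\Lambda\otimes L_0$ and to $M'=\Lambda\otimes N$. The first factor is $(\Lambda\otimes_\Z\C)/(\Lambda+\tau\Lambda)$, and $\chi=1$ on $\Lambda\otimes e$ and $\Lambda\otimes e'$. Its theta constant is the theta series $E_4(\tau)$ of $E_8$, which is non-zero for general $\tau$.

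For the second factor, the series
$$
\phi(u)=\sum_{\lambda\in M'}\chi(\lambda)\exp\bigl(\pi H(u,\lambda)-\tfrac\pi2H(\lambda,\lambda)\bigr),\qquad H=\tfrac2{\sqrt3}h,
$$
satisfies (\ref{canonical}) for $\lambda\in M'$. It suffices to show $\phi(0)\ne0$. Put $q=e^{2\pi i\tau}$ and $Z(\tau)=\sum_{\lambda\in M'}q^{h(\lambda,\lambda)}$. Then $\phi(0)=Z(\tau_0)$, where $\tau_0=(3+\sqrt{-3})/6$.

Since $M'$ is unimodular of rank $48$, $Z$ is a modular form of weight $48$ for the Fricke group of level $3$. The forms of weight $12k$ for this group have the basis $a^{12k-6j}\Delta^j$, $0\le j\le2k$, where
$$
a=\sum_{x\in\E}q^{|x|^2}=1+6q+6q^3+\cdots,\qquad
\Delta=q\prod_{l\ge1}(1-q^l)^6(1-q^{3l})^6;
$$
see \cite{Q}. The form $a$ vanishes at $\tau_0$, which is the elliptic point of $\Gamma_0(3)$, and $\Delta$ does not. So we must show that the coefficient of $\Delta^8$ in $Z$ is non-zero.

We work modulo $13$. The lattice $N$ has an automorphism of order $13$. Its characteristic polynomial is the $13$th cyclotomic polynomial, since this is irreducible over $\mathbf Q(\zeta)$. So it has no non-zero fixed vector in $M'$, and $Z\equiv1$. The Eisenstein series
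$$
Z_1=\bigl(E_{12}(\tau)+3^6E_{12}(3\tau)\bigr)/730
$$
has weight $12$ for the Fricke group, and $Z_1\equiv1$. From $a^{12}=1+72q+2376q^2+\cdots$ and $a^6\Delta=q+30q^2+\cdots$, its coefficients in the basis $a^{12},a^6\Delta,\Delta^2$ are congruent to $1,-72,-216$. The basis elements have integral expansions beginning with $q^j$, so $Z$ and $Z_1^4$ have congruent coefficients in the basis. Hence the coefficient of $\Delta^8$ in $Z$ is congruent to $216^4\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{borcherds}]
The form $\Phi_{12}$ of \cite{Bo} is holomorphic of weight $12$ on the type IV domain of $II_{26,2}$. It has simple zeros along the hyperplanes orthogonal to the vectors of norm $2$, and no other zeros. The ball of $L=N\oplus L_0$ is embedded in this domain by identifying $V$ with the $\zeta$-eigenspace of $L\otimes_\Z\C$. The six unit multiples of a root give three such hyperplanes, each of which cuts out the mirror. So the restriction of $\Phi_{12}$ has zeros of order $3$ along the mirrors and no others, as in \cite{Al}.

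By Proposition \ref{mirror}, $\vartheta_L^3/\Phi_{12}$ is a holomorphic function on $B$, and a power of it is invariant under $U(L)$. It is constant by the Koecher principle. The constant is non-zero by Proposition \ref{nonzero}.
\end{proof}

\begin{thebibliography}{RLYG}
\bibitem[Al]{Al} D. Allcock, The Leech lattice and complex hyperbolic reflections, Invent. Math. 140 (2000).
\bibitem[Be]{Be} A. Beauville, Abelian varieties associated to Gaussian lattices, Clay Math. Proc. 18 (2013).
\bibitem[BL]{BL} C. Birkenhake and H. Lange, Complex abelian varieties, 2nd ed., Springer, 2004.
\bibitem[Bo]{Bo} R. E. Borcherds, Automorphic forms on $O_{s+2,2}(\R)$ and infinite products, Invent. Math. 120 (1995).
\bibitem[CM]{CM} D. Collingwood and W. McGovern, Nilpotent orbits in semisimple Lie algebras, Van Nostrand Reinhold, 1993.
\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, Sphere packings, lattices and groups, 3rd ed., Springer, 1999.
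\bibitem[DM]{DM} P. Deligne and G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, Publ. Math. IH\'ES 63 (1986).
\bibitem[Don]{Don} R. Donagi, Spectral covers, MSRI Publ. 28 (1995).
\bibitem[Dor]{Dor} B. Doran, Hurwitz spaces and moduli spaces as ball quotients via pull-back, preprint, 2004.
\bibitem[He]{He} G. Heckman, The Allcock ball quotient, arXiv:1307.1339.
\bibitem[HKM]{HKM} K. Hulek, S. Kond\=o and Y. Maeda, Compactifications of the ancestral Eisenstein Deligne--Mostow variety, arXiv:2403.18345.
\bibitem[I]{I} J. Igusa, Theta functions, Springer, 1972.
\bibitem[Ka]{Ka} V. G. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem[KP]{KP} V. G. Kac and D. H. Peterson, 112 constructions of the basic representation of the loop group of $E_8$, in: Symposium on anomalies, geometry, topology, World Scientific, 1985.
\bibitem[Ke]{Ke} G. Kempf, On the geometry of a theorem of Riemann, Ann. of Math. 98 (1973).
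\bibitem[Koi]{Koi} K. Koike, On the family of pentagonal curves of genus 6 and associated modular forms on the ball, J. Math. Soc. Japan 55 (2003).
\bibitem[Kon]{Kon} S. Kond\=o, The moduli space of 8 points on $\PP^1$ and automorphic forms, Contemp. Math. 422 (2007).
\bibitem[KZ]{KZ} Y. Kopeliovich and S. Zemel, Thomae formula for Abelian covers of $\mathbb{CP}^1$, arXiv:1612.09104.
\bibitem[KNR]{KNR} S. Kumar, M. S. Narasimhan and A. Ramanathan, Infinite Grassmannians and moduli spaces of $G$-bundles, Math. Ann. 300 (1994).
\bibitem[Ma]{Ma} K. Matsumoto, Theta constants associated with the cyclic triple coverings of the complex projective line branching at six points, arXiv:math/0008025.
\bibitem[MT]{MT} K. Matsumoto and T. Terasoma, Theta constants associated to coverings of $\PP^1$ branching at 8 points, arXiv:math/0208040.
\bibitem[Mo]{Mo} G. D. Mostow, Generalized Picard lattices arising from half-integral conditions, Publ. Math. IH\'ES 63 (1986).
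\bibitem[Na]{Na} R. Nakano, The constant in Thomae-type formulas for eight points on the complex projective line, arXiv:2609.06439.
\bibitem[Nk]{Nk} A. Nakayashiki, On the Thomae formula for $Z_N$ curves, Publ. RIMS 33 (1997).
\bibitem[Q]{Q} H.-G. Quebbemann, Modular lattices in Euclidean spaces, J. Number Theory 54 (1995).
\bibitem[Ra]{Ra} A. Ramanathan, Deformations of principal bundles on the projective line, Invent. Math. 71 (1983).
\bibitem[RLYG]{RLYG} M. Reeder, P. Levy, J.-K. Yu and B. H. Gross, Gradings of positive rank on simple Lie algebras, Transform. Groups 17 (2012).
\bibitem[S]{S} H. Shiga, On the representation of the Picard modular function by $\theta$ constants I--II, Publ. RIMS 24 (1988).
\bibitem[Th]{Th} W. P. Thurston, Shapes of polyhedra and triangulations of the sphere, Geom. Topol. Monogr. 1 (1998).
\end{thebibliography}

\end{document}
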